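\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\uh}{\hat{\mathbf u}}
\newcommand{\ut}{\tilde{\mathbf u}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\jy}{\langle y\rangle}

\title[Finite-time extinction]{Finite-time extinction in a fitness-driven cross-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
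\begin{abstract}
Kondratyev, Monsaingeon and Vorotnikov conjectured that, under the hypotheses of their multicomponent Poincar\'e--Beckner inequality, fitness-driven populations converge to the ideal free distribution whenever all of them are initially present. We disprove this in every sufficiently high dimension. For four species with constant coefficients we find Lipschitz data from which one species dies out in finite time in every weak solution. The entropy of the data can be arbitrarily close to the threshold below which convergence is known, so that threshold is sharp. The species is trapped by a concentrating pulse of the other three, which runs along a curve of infinite length in finite time.
\end{abstract}
\maketitle

\noindent\textbf{MSC [2020] 35K51, 35K65, 35B40, 35Q92, 92D40}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded smooth domain, $A$ a symmetric positive definite $N\times N$ matrix, and $\mathbf m\in\R^N$. The subject of this paper is the system
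\begin{equation}\label{sys}
\partial_tu_i=-\dv(u_i\nabla f_i)+u_if_i\quad(i=1,\dots,N),\qquad \mathbf f=\mathbf m-A\ub,
\end{equation}
with no-flux boundary conditions. Each population $u_i\ge0$ grows at the rate $f_i$, its fitness, and moves up the gradient of the same quantity. Kondratyev, Monsaingeon and Vorotnikov \cite{KMV16} constructed global weak solutions and identified \eqref{sys} as the gradient flow, for an unbalanced optimal transport distance, of the entropy
\[
\mathcal E(\ub)=\frac12\int_\Omega A(\ub-\ub^\infty)\cdot(\ub-\ub^\infty),\qquad \ub^\infty=A^{-1}\mathbf m .
\]
The basic question is whether solutions approach $\ub^\infty$, the ideal free distribution.

The obstacles are the steady states $\ub_I$, $\varnothing\ne I\subset\{1,\dots,N\}$, defined by $u_i=0$ for $i\in I$ and $f_j=0$ for $j\notin I$. Under structural assumptions recalled below, the multicomponent Poincar\'e--Beckner inequality \cite[Theorem 1]{KMV17} gives
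\[
\mathcal E(\ub)\le C\int_\Omega\sum_iu_i\big(|f_i|^2+|\nabla f_i|^2\big)
\]
uniformly on sets which keep away from these states. In particular, it is uniform on each sublevel set of $\mathcal E$ below
\[
E^*=\min_{I\ne\varnothing}\mathcal E(\ub_I),
\]
which yields exponential convergence for $\mathcal E(\ub^0)<E^*$, see \cite[Theorem 2]{KMV16}. The authors regard this restriction as technical, and conjecture \cite[Section 2]{KMV16} that convergence holds unless some component of $\ub^0$ is identically zero. There is good evidence for this. At every $\ub_I$, every absent species has positive fitness. The statement is true for spatially homogeneous solutions, and for $N=1$ \cite{CW,KMV15}; see \cite{KV} for general scalar equations.

We show that the conjecture is false for $N=4$ and all large $d$, and that the threshold $E^*$ cannot be raised. One species can disappear completely in finite time.

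This is only possible if $\int\|\ub(t)\|_\infty\,dt$ diverges. For the diffusion part of \eqref{sys}, bounded solutions are known to exist for two species with positive coefficients \cite{LM}, and for a special class of matrices \cite{GHJ}. General parabolic systems can form singularities \cite{SJ,Mo}, but a singularity is not enough for our purpose: along a self-similar collapse, $\|\ub(t)\|_\infty$ is integrable in time. We therefore use a continuum of collapses, arranged like a fuse. Three \emph{resident} species are placed in a thin tube around a curve of infinite length. Each cross-section concentrates in a self-similar way, slightly later than the preceding one. This produces a pulse of growing height, which covers the whole curve in finite time. The fourth species, the \emph{invader}, is strongly repelled by one of the residents. It is pushed along in a pocket just ahead of the pulse, where its fitness is very negative, and its accumulated mortality is infinite.

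We have no description of the solution inside or behind the pulse, and no uniqueness theorem. The proof shows that every weak solution nevertheless follows an explicit approximation ahead of the pulse, and that none of the invader leaks out of the pocket. It borrows several ideas. Self-similar focusing for the porous medium equation goes back to \cite{AG}, and prescribing the blow-up time as a function of position to \cite{KL}. Beating an instability by an approximation of very high order is the method of \cite{Gr}. The relative entropy is the one used for weak--strong uniqueness, as in \cite{CJ}. The confinement argument combines linearization, as in partial regularity theory \cite{BRZ}, with the energy method for free boundaries \cite{ADS}.

Section \ref{s:main} contains the statements. Section \ref{s:aux} introduces the profile and the curve, whose construction is postponed to the Appendix. In Section \ref{s:pre} we choose the coefficients and prove a local entropy estimate. The pulse is built in Section \ref{s:pulse} and compared with weak solutions in Section \ref{s:stab}. Section \ref{s:impr} improves the comparison, and Section \ref{s:ext} proves extinction.

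\section{The main results}\label{s:main}

For constant coefficients, the hypotheses of \cite{KMV16}, which include those of \cite{KMV17}, are the following.

\begin{assumption}\label{a1}
The matrix $A$ is symmetric and positive definite.
\end{assumption}

\begin{assumption}\label{a2}
For every $I\subset\{1,\dots,N\}$, possibly empty, and $j\notin I$,
\[
\det\begin{pmatrix}(a_{ik})_{i,k\in I}&(m_i)_{i\in I}\\ (a_{jk})_{k\in I}&m_j\end{pmatrix}>0 .
\]
\end{assumption}

By Cramer's rule, Assumption \ref{a2} says that $f_j(\ub_I)>0$ whenever $j\in I$.

As in \cite{KMV16}, a \emph{weak solution} is a nonnegative $\ub\in C_w([0,\infty);L^2(\Omega))\cap L^2_{\rm loc}([0,\infty);H^1(\Omega))$ such that
\[
\frac d{dt}\int_\Omega u_i\varphi=\int_\Omega u_i(\nabla f_i\cdot\nabla\varphi+f_i\varphi)\qquad(\varphi\in C^1(\overline\Omega))
\]
in the sense of distributions. One exists for each nonnegative datum in $L^2$ \cite[Theorem 1]{KMV16}.

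\begin{theorem}\label{th1}
There is $d_0$ such that for each $d\ge d_0$ there are $A\in M_4(\R)$ and $\mathbf m\in\R^4$ satisfying Assumptions \ref{a1} and \ref{a2}, with the following property. For every $\Omega\subset\R^d$, $T_0>0$ and $\delta>0$ there is a nonnegative Lipschitz datum $\ub^0$, none of whose components is identically zero, such that
\[
\mathcal E(\ub^0)<E^*+\delta
\]
and every weak solution of \eqref{sys} starting from $\ub^0$ satisfies $u_4(t)\equiv0$ for all $t\ge T_0$. In particular, $\mathcal E(\ub(t))\ge E^*>0$ for $t\ge T_0$.
\end{theorem}

The construction is local, and what we prove is more general.

\begin{theorem}\label{th2}
For $d\ge d_0$ there are $A\in M_4(\R)$ and $\mathbf m\in\R^4$ satisfying Assumptions \ref{a1} and \ref{a2}, with $E^*=\mathcal E(\ub_{\{4\}})$, for which the following holds. Let $B\subset\Omega$ be a ball, let $T_0,\delta>0$, and let $\ub^{\rm out}\in L^2(\Omega;\R^4)$ be nonnegative, vanish on $B$, and have zero fourth component. Then there is a nonnegative Lipschitz function $\ub^{\rm in}$, supported in $B$, with $\|\ub^{\rm in}\|_{L^2}<\delta$ and with no component identically zero, such that every weak solution starting from $\ub^{\rm in}+\ub^{\rm out}$ satisfies $u_4(t)\equiv0$ for $t\ge T_0$.
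\end{theorem}

Theorem \ref{th1} follows on taking for $\ub^{\rm out}$ the constant $\ub_{\{4\}}$, cut off near a small ball. Its last assertion holds because $\ub_{\{4\}}$ minimizes $\mathcal E$ among functions with $u_4=0$.

\begin{remark}
Thus every nonnegative state without the fourth species is an $L^2$ limit of data from which that species is present and then dies out. No entropy inequality is required of the solutions, so the conclusion does not depend on the scheme used to construct them. Adding uncoupled species gives the same results for every $N\ge4$.
\end{remark}

\begin{remark}
We do not estimate $d_0$, and the value given by the proof is very large. In our example $a_{23}<0$, as is allowed in \cite{KMV16,KMV17}, and $u_4^0$ has compact support. We make no claim about low dimensions or about strictly positive data.
\end{remark}

\section{Auxiliary functions}\label{s:aux}

The three statements of this section are proved in the Appendix. We write $\jy=(1+|y|^2)^{1/2}$, and denote by $\mathcal S$ the space of smooth functions on $\R^n$ all of whose derivatives have at most polynomial growth.

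\begin{proposition}\label{profile}
There is $C_0$ such that for every large $n$ there exist a symmetric $A_0\in M_3(\R)$, a number $\gamma$, and a radial $\mathbf U\colon\R^n\to(0,\infty)^3$ of class $\mathcal S$ with the following properties, where $b=1/(2+\gamma)$, $a=\gamma b$ and $\mathbf P=A_0\mathbf U$.

(i) $\dv(U_i\nabla P_i)=b\,y\cdot\nabla U_i+aU_i$ for $i=1,2,3$.

(ii) $C_0^{-1}\le\gamma\sqrt n\le C_0$. The diagonal entries of $A_0$ lie in $[C_0^{-1},C_0]$, the first one being $1$, and the other entries are at most $C_0n^{-1/2}$ in modulus.

(iii) $|y|\,|\nabla\log U_i|\le C_0$, the functions $\jy^\gamma U_i$ are bounded above and away from zero, and $\Delta U_1(0)>0$.
\end{proposition}

Since $a+2b=1$, (i) means that $(-t)^{-a}\mathbf U(x/(-t)^b)$ solves the diffusion part of \eqref{sys}. It matters for us that $A_0$ is nearly diagonal while $\gamma$ is much larger than $1/n$. The linearization of (i) is
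\[
(\mathcal L\psi)_i=\dv\big(U_i\nabla(A_0\psi)_i+\psi_i\nabla P_i\big)-b\,y\cdot\nabla\psi_i-a\psi_i .
\]

\begin{lemma}\label{lin}
Let $c\in\R$, and let $F$ be a polynomial in a variable $\theta$ with coefficients in $\mathcal S^3$. Then the equation $((1-b)\partial_\theta+c-\mathcal L)\psi=F$ has a solution of the same kind.
\end{lemma}

From now on $n=d-1$ and $\nu=3/d$.

\begin{lemma}\label{curve}
For $d>12$ there is a unit speed curve $\Gamma\colon[1,\infty)\to B_{1/2}\subset\R^d$, with bounded derivatives of all orders, such that for some $c>0$
\begin{equation}\label{sep}
|\Gamma(\sigma')-\Gamma(\sigma)|\ge c\min(\sigma'-\sigma,\sigma^{-\nu})\qquad(\sigma'\ge\sigma).
\end{equation}
\end{lemma}

Choose a parallel orthonormal frame $E_1,\dots,E_n$ normal to $\Gamma$, so that $E_j'=-\kappa_j\Gamma'$. By \eqref{sep}, the formula $x=\Gamma(\sigma)+\sum z_jE_j(\sigma)$ defines coordinates on the \emph{tube} $|z|<\sigma^{-2\nu}$, $\sigma$ large. The Euclidean metric is $\jmath^2d\sigma^2+dz^2$, where $\jmath=1-\kappa(\sigma)\cdot z\in[\frac12,2]$.

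\section{Proof of the theorems}

\subsection{Preliminaries}\label{s:pre}

Let $\Lambda=C_0+5$, let $e_1$ be the first basis vector of $\R^3$, and for $K\ge2$ set
\[
\tilde A=\begin{pmatrix}A_0&e_1\\e_1^T&\Lambda\end{pmatrix},\qquad
A=\begin{pmatrix}A_0&Ke_1\\Ke_1^T&K^2\Lambda\end{pmatrix},\qquad \mathbf m=(1,1,1,2K).
\]
The pair $(A,\mathbf m)$ comes from $(\tilde A,(1,1,1,2))$ by a diagonal scaling, which affects neither the assumptions nor the numbers $\mathcal E(\ub_I)$. Consider the latter pair, and delete for a moment the off-diagonal entries of $A_0$. The matrix is then positive definite, and the fitness of an absent species at any $\ub_I$ is $1$, $2$ or $1-2/\Lambda$. The numbers $2\mathcal E(\ub_{\{i\}})/|\Omega|$ are
\[
\frac{(\Lambda-2)^2}{\Lambda(\Lambda-1)},\qquad\frac1{a_{22}},\qquad\frac1{a_{33}},\qquad\frac1{\Lambda-1},
\]
and the last is strictly the smallest. All this is uniform in $d$, so it survives restoring the deleted entries when $d$ is large. As $\ub_I$ minimizes $\mathcal E$ subject to $u_i=0$ $(i\in I)$, the minimum defining $E^*$ is attained at a singleton. Hence the assumptions hold and $E^*=\mathcal E(\ub_{\{4\}})$. Note that the ellipticity bounds of $\tilde A$ do not depend on $d$.

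Replace $u_4$ by $Ku_4$, multiply all densities by $e^{-t}$, and use $e^t-1$ as the new time. The system becomes
\begin{equation}\label{E}
\iota_i\partial_tu_i=\dv(u_i\nabla p_i)-\omega u_ip_i+\mu_iu_i,\qquad \mathbf p=\tilde A\ub,
\end{equation}
with $\iota=(1,1,1,1/K)$, $\omega=1$, $\mu_1=\mu_2=\mu_3=0$ and $\mu_4=\mu(t)\in[0,2]$. We write $\ub'=(u_1,u_2,u_3)$, $|\ub'|=u_1+u_2+u_3$ and $w=u_4$. Since $\ub\cdot\mathbf p\ge0$ and $p_4=u_1+\Lambda w\ge0$,
\begin{equation}\label{mass}
e^{-2Kt}\int\sum_i\iota_iu_i\quad\text{and}\quad e^{-2Kt}\int w\quad\text{are nonincreasing.}
\end{equation}

Passing to \emph{units} $(r,\cA)$ means measuring length in units of $r\le1$, density in units of $\cA$, and time in units of $r^2/\cA$. This preserves \eqref{E}, with $\omega$ multiplied by $r^2$ and $\mu$ by $r^2/\cA$. Shrinking $B$ and using units $(r,r^2)$, we assume from now on that $B=B_3(0)$ and $\omega=\omega_0\in(0,1]$.

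The parameters are chosen large in the following order: $d$, an integer $M$, the coupling $K$, and a number $\sigma_*$. Only $\sigma_*$ depends on $\Omega$, $B$, $T_0$, $\delta$, $\ub^{\rm out}$. The constants $C,c>0$ depend on $d$ alone, and $o(1)$ is a quantity made arbitrarily small by choosing $K$ and then $\sigma_*$ large. Level sets are written in square brackets, and $G_t$ is the time slice of a set $G$.

A \emph{comparison function} is a smooth $\uh$ with $\hat u_1,\hat u_2,\hat u_3>0$ and $\hat u_4=0$. Given one, put $\hat{\mathbf p}=\tilde A\uh$, $\vb=\ub-\uh$, $\mathbf q=\tilde A\vb$ and, for $i\le3$,
\[
\cN_i(\uh)=\partial_t\hat u_i-\dv(\hat u_i\nabla\hat p_i)+\omega\hat u_i\hat p_i,\qquad H_i=u_i\log\frac{u_i}{\hat u_i}-v_i .
\]
Let $\cH=H_1+H_2+H_3+K^{-1}w\log_+w$ and $s=2+1/d$.

\begin{lemma}\label{cacc}
There is $c_H>0$, independent of $d$ and $K$, with the following property. Let $\zeta\colon[t_0,t_1]\times\Omega\to[0,1]$ be Lipschitz and compactly supported, $Z=[\zeta>0]$ and $\chi=\zeta^{2d+4}$. Let $D,L\ge2$ and $0<\fm\le1/L$. Suppose that on $Z$, for all $t$ and all $i,j\le3$,

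(a) $t_1-t_0$, $|Z_t|$, $|\nabla\zeta|$, $\|\vb\|_{L^1(Z_t)}\le D$, \ $e^{-D}\le\hat u_i\le D$, \ $\hat u_j+|\partial_t\zeta|\le D\hat u_i$;

(b) $\int|\nabla\log\hat u_i|^2\varphi^2\le c_H\int|\nabla\varphi|^2+D\int\varphi^2$ for $\varphi\in H^1_0(Z_t)$;

(c) $\mu+|\nabla\uh|+|\nabla^2\uh|\le L$ and $\int_{Z_t}w\le\fm$.

\noindent Then every weak solution of \eqref{E} satisfies
\[
\sup_t\int\chi\cH+\iint\chi|\nabla\vb|^2\le\mathcal R,\qquad \sup_t\|\sqrt\chi\,\vb\|_{L^1}^2+\|\sqrt\chi\,\vb\|^2_{L^s(Z)}\le D^C\mathcal R,
\]
where
\[
\mathcal R=C\int\chi\cH\Big|_{t=t_0}+D^C\Big(\int_{t_0}^{t_1}\|\vb\|_{L^1(Z_t)}^2dt+\max_i\sup_Z\Big|\frac{\cN_i(\uh)}{\hat u_i}\Big|^2+L\fm\log\frac1\fm\Big).
\]
\end{lemma}

\begin{proof}
We first justify testing \eqref{E} with $\chi\log u_i$, by a commutator argument as in \cite{DL}. Let the subscript $\epsilon$ denote mollification in $x$ with a kernel $\phi_\epsilon$. For $u\in H^1$ and a vector field $F\in L^2$,
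\[
\dv\big((uF)_\epsilon-u_\epsilon F_\epsilon\big)(x)=\int\nabla\phi_\epsilon(x-x')\cdot F(x')\big(u(x')-u_\epsilon(x)\big)dx'-\nabla u_\epsilon\cdot F_\epsilon .
\]
This is bounded in $L^1_{\rm loc}$ by $C\|\nabla u\|_2\|F\|_2$, so it tends to zero by density. Hence $(u_i)_\epsilon$ satisfies its equation with flux $(u_i)_\epsilon\nabla(p_i)_\epsilon$, up to an error which vanishes in $L^1$ on $Z$. Multiply by $\chi\log\frac{(u_i)_\epsilon+k}{1+k(u_i)_\epsilon}$, and let $\epsilon\to0$ and then $k\to0$. The second limit is dominated, since $u_i\in L^{2+4/d}(Z)$. With $h_i=u_i\log u_i-u_i$ we obtain, in integrated form between any two times,
\begin{equation}\label{ent}
\iota_i\frac d{dt}\int\chi h_i+\int\chi\nabla u_i\cdot\nabla p_i=\iota_i\int h_i\partial_t\chi-\int u_i\log u_i\,\big(\nabla p_i\cdot\nabla\chi+(\omega p_i-\mu_i)\chi\big).
\end{equation}
For $i\le3$, combining this with \eqref{E} tested with $\chi\log\hat u_i$ gives
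\begin{multline}\label{rel}
\frac d{dt}\int\chi H_i+\int\chi\nabla v_i\cdot\nabla q_i=\int H_i\big(\partial_t\chi-\nabla\hat p_i\cdot\nabla\chi-\omega\hat p_i\chi\big)\\
-\int(H_i+v_i)(\nabla q_i\cdot\nabla\chi+\omega q_i\chi)+\int\chi v_i\Big(\nabla\log\hat u_i\cdot\nabla q_i-\frac{\cN_i}{\hat u_i}\Big).
\end{multline}
Add \eqref{rel} for $i\le3$ and \eqref{ent} for $i=4$, where $p_4=\hat u_1+q_4$. The terms $\chi\nabla v_i\cdot\nabla q_i$ control $\mathcal D=\int\chi|\nabla\vb|^2$, with a constant independent of $d$. Put $\Theta=\int\zeta^{2d+2}(|\vb|^2+|\vb|^s)$. For $i\le3$,
\[
H_i\le\frac{v_i^2}{\hat u_i},\qquad |H_i+v_i|\le|v_i|\Big(1+\log\Big(1+\frac{|v_i|}{\hat u_i}\Big)\Big)\le CD\big(|v_i|+|v_i|^{s/2}\big).
\]
So, by (a) and Young's inequality, the right side of \eqref{rel} without its last term is at most a small multiple of $\mathcal D$, plus $D^C\Theta$, plus a multiple of $\sum_j\int\chi|\vb|^2|\nabla\log\hat u_j|^2$ with coefficient independent of $d$. If $c_H$ is small, (b) with $\varphi=\sqrt\chi\,v_i$ bounds this last quantity by terms of the first two kinds. The term with $\cN_i$ is bounded by $\|\vb\|_{L^1(Z_t)}^2+\sup|\cN_i/\hat u_i|^2$.

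For $i=4$, write $-\int\chi\nabla w\cdot\nabla\hat u_1=\int w\dv(\chi\nabla\hat u_1)$ and use
\[
w^2\log^2w\le C(w+w^s),\qquad w(1+|\log w|)\le C(w+\fm)\log\tfrac1\fm+C\fm w^2 .
\]
All the remaining terms are then bounded by a small multiple of $\mathcal D$ plus $D^C(\Theta+L\fm\log\frac1\fm)$. Also $0\le\int\chi(w\log_+w-h_4)\le D^C\fm\log\frac1\fm$.

To estimate $\Theta$, let $k\in\{2,s\}$ and $j=2d(k-1)/(d+2)$, so that $(d+2)j\le2d+2$. H\"older's inequality gives
\[
\int\zeta^{2d+2}|\vb|^k\le\|\sqrt\chi\,\vb\|_{L^{2d/(d-2)}}^j\|\vb\|_{L^1(Z_t)}^{k-j},
\]
and $\|\nabla(\sqrt\chi\,\vb)\|_2^2\le2\mathcal D+CD^2\Theta$. As $j<2\le k$, the Sobolev and Young inequalities yield $\Theta\le\epsilon\mathcal D+(D/\epsilon)^C\|\vb\|^2_{L^1(Z_t)}$ for $0<\epsilon<1$. This proves the first estimate. The second follows from $H_i\ge cv_i^2/(u_i+\hat u_i)$, the Cauchy--Schwarz inequality, and the embedding of $L^\infty L^1\cap L^2H^1_0$ in $L^{2+2/d}$.
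\end{proof}

\begin{lemma}\label{short}
For each $\epsilon>0$ there is $\vartheta=\vartheta(\epsilon,d)>0$ such that the following holds. Suppose that on a time interval $[t_0,t_1]$ of length at most $\vartheta$ we have $\int_{B_1}|\ub'|\le1$, $\mu\le L$ and $\int_{B_1}w\le L^{-2}$ for some $L\ge2$, and that $\int_{B_1}\sum\iota_iu_i\log_+u_i\le1$ at $t_0$. Then on this interval
\[
\int_{B_{1/4}}|\ub'(t)|\le\int_{B_1}|\ub'(t_0)|+\epsilon .
\]
\end{lemma}

\begin{proof}
Lemma \ref{cacc} with $\uh=(1,1,1,0)$ gives $\|\ub\|_{L^s}+\|\nabla\ub\|_{L^2}\le C$ on $[t_0,t_1]\times B_{1/2}$. Hence $\|\ub\|_{L^2}\le C\vartheta^{1/2-1/s}$ there. Now test the first three equations with a cutoff function.
\end{proof}

\subsection{The pulse and the trap}\label{s:pulse}

The cross-section $\sigma$ of the tube is to collapse at the time $T(\sigma)=T_\infty-\sigma^{-\nu}$, where $T_\infty$ will be fixed shortly. Put $\ell(\sigma)=\sigma^{-3\nu}$ and
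\[
\tau=T(\sigma)-t,\qquad\lambda=\ell\tau^b,\qquad y=\frac z\lambda,\qquad\eta=\frac{\lambda T'}\tau=\ell T'\tau^{b-1}.
\]
Here $\lambda$ is the width of the collapsing profile, and $\eta$ is the ratio of longitudinal to transversal gradients. For $0<\tau\le1$ and large $\sigma$ we have $\eta\ge\sigma^{-2}$, and hence $\lambda\le\eta^\nu$. If $\partial_\sigma^\circ$ denotes the derivative at fixed $\tau$ and $z$, then
\begin{equation}\label{ops}
\lambda\partial_\sigma=\lambda\partial^\circ_\sigma-\eta\,\tau\partial_t,\qquad\tau\partial_t\lambda=-b\lambda,\qquad\tau\partial_t\eta=(1-b)\eta,\qquad\tau\partial_ty=by .
\end{equation}

\begin{lemma}\label{approx}
There are $\varepsilon\in(0,\frac1{10}\min(a,\nu))$ and $\bar\eta>0$, depending on $d$ and $M$, and a comparison function $\uh=\lambda^2\tau^{-1}(\Psi,0)$ on
\[
\mathcal G=[\,0<\tau\le1,\ \eta\le\bar\eta,\ |y|\le\eta^{-\varepsilon}\,],
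\]
such that $|\partial(\Psi-\mathbf U(y))|\le\eta^{\nu/2}$ and $|\partial(\tau^2\lambda^{-2}\cN(\uh))|\le\eta^M$ for every product $\partial$ of at most four of the operators $\tau\partial_t$, $\nabla_y$, $\partial^\circ_\sigma$. Moreover, $\frac12U_i\le\Psi_i\le2U_i$ and
\begin{equation}\label{hardy}
|\nabla\log\hat u_i|\le(C_0+1)/|z|\qquad(i\le3).
\end{equation}
\end{lemma}

\begin{proof}
Call $k(\sigma)\lambda^i\eta^j\psi(\log\eta,y)$ a term of degree $i+j$ if $i,j\ge0$, the function $k$ is bounded with all its derivatives, and $\psi$ is a polynomial in $\log\eta$ with coefficients in $\mathcal S$. The functions $\partial_\sigma^\circ\log\lambda$ and $\partial_\sigma^\circ\log\eta$ are multiples of $1/\sigma$. So by \eqref{ops} the operators $\tau\partial_t$, $\nabla_y$, $\partial_\sigma^\circ$ preserve the degree, while $\lambda\partial_\sigma$ raises it by one. Expanding $\jmath^{-1}$ in powers of $\lambda\kappa\cdot y$, we find
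\[
\tau^2\lambda^{-2}\cN_i(\uh)=\tau\partial_t\Psi_i+a\Psi_i-\dv_y\big(\Psi_i\nabla_y(A_0\Psi)_i\big)+\dots
\]
The omitted operators come from the curvature, the $\sigma$-derivatives and the reaction, and all of them raise the degree. For $\Psi=\mathbf U$ the part of degree zero vanishes. Adding a term of degree $i+j\ge1$ to $\Psi$ changes the residual by
\[
k\lambda^i\eta^j\big((1-b)(\partial_{\log\eta}+j)-bi-\mathcal L\big)\psi
\]
and by terms of higher degree. By Lemma \ref{lin}, finitely many additions remove all terms of degree at most $(M+1)/\nu$. What is left is a finite sum of terms of higher degree, multiplied by powers of $\jmath^{-1}$. A term of degree $j$ is bounded by $\eta^{\nu j}$ times a polynomial in $|\log\eta|$ and $|y|$, uniformly in $\omega_0\le1$. The estimates follow on taking $\varepsilon$ and then $\bar\eta$ small, and the last assertions follow from Proposition \ref{profile}(iii). Note that $|z|\le\sigma^{-3\nu+2\varepsilon}$ on $\mathcal G$, so we remain in the tube.
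\end{proof}

Define
\[
\eta_*=(KaU_1(0))^{-1/2},\qquad\tau_*(\sigma)=(\ell T'/\eta_*)^{1/(1-b)},\qquad\lambda_*(\sigma)=\ell\tau_*^b .
\]
These are the values of $\eta,\tau,\lambda$ at which the invader will travel. Since $b/(1-b)=1/(1+\gamma)$,
\begin{equation}\label{alpha}
\lambda_*(\sigma)=c_K\,\sigma^{\alpha-1},\qquad\alpha=\frac{\gamma-7\nu-3\nu\gamma}{1+\gamma}>0 ,
\end{equation}
with $c_K$ independent of $\sigma$. The positivity holds for large $d$ because $\gamma\ge C_0^{-1}d^{-1/2}$. It says that $\int^\infty\lambda_*\,d\sigma$ diverges, and this is the source of the extinction.

Set $T_\infty=\sigma_*^{-\nu}+\tau_*(\sigma_*)$, which is less than $\min(T_0,1/K)$ for large $\sigma_*$. The equation $\eta(t,\varsigma)=\eta_*$, that is, $t=T(\varsigma)-\tau_*(\varsigma)$, defines an increasing bijection $\varsigma\colon[0,T_\infty)\to[\sigma_*,\infty)$ with $\varsigma'\le1/T'(\varsigma)$. Put
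\[
\theta=\log(\eta/\eta_*),\qquad\Xi=\min\big(1,\max(|y|,|\theta|)\big),
\]
and $\Xi=1$ outside the tube and where $\tau\le0$. The set $[\Xi<1]$ is a small cylinder moving with the point $\Gamma(\varsigma(t))$, and on it $\tau|\partial_t\Xi|+\lambda|\nabla\Xi|\le C$. The next lemma says that the expected velocity $-K\nabla\hat u_1$ of the invader points into the sublevel sets of $\Xi$.

\begin{lemma}\label{trap}
For every sufficiently small $\rho=\rho(d)>0$, if $K$ and $\sigma_*$ are large, then
\[
\tau\big(\partial_t\Xi-K\nabla\hat u_1\cdot\nabla\Xi\big)\le-\rho/2\qquad\text{a.e. on }[\rho\le\Xi\le5\rho].
\]
\end{lemma}

\begin{proof}
On $[\Xi<1]$ we have $\eta=o(1)$ and $\lambda/\eta=o(1)$. By \eqref{ops} and Lemma \ref{approx},
\[
\frac\tau\lambda\partial_\sigma\hat u_1=-\eta\big(aU_1+by\cdot\nabla U_1+o(1)\big),\qquad\lambda\partial_\sigma\theta=-\eta(1-b+o(1)),\qquad\lambda\partial_\sigma y=O(\eta).
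\]
Let $\mathsf D=\tau(\partial_t-K\nabla\hat u_1\cdot\nabla)$. Since $KaU_1(0)\eta^2=e^{2\theta}$,
\[
\mathsf D\theta=(1-b)\big(1-e^{2\theta}(1+O(|y|^2))\big)+o(1),\qquad\mathsf Dy=-K\big(\nabla U_1(y)+o(1)\big).
\]
Where $\Xi=|\theta|$, the first formula gives the claim, because $1-b>\frac12$. Where $\Xi=|y|$, the second does, because $\nabla U_1=n^{-1}\Delta U_1(0)\,y+O(|y|^3)$.
\end{proof}

We can now define $\ub^{\rm in}$. Its resident part is $\uh'(0)\,\phi(\eta/\bar\eta)\,\phi(\eta^\varepsilon|y|)$, extended by zero, where $\phi$ is a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. On its support $\sigma\ge\sigma_*-1$, and $\tau$ is bounded below. Its gradient is $O(\lambda/\tau)$, so it is Lipschitz. Since $\lambda^{2+\gamma}=\ell^{2+\gamma}\tau$,
\begin{equation}\label{init}
|(\ub^{\rm in})'|\le C\ell^{2+\gamma}|z|^{-\gamma}.
\end{equation}
In particular, its root mean square over the cross-section $\sigma$ of the tube is at most $C\ell(\sigma)^2$. Let
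\[
\fM(\sigma)=\exp(-\sigma^{\alpha/2}),
\]
and take for the fourth component any nonzero Lipschitz function supported in $[\Xi(0)\le\rho]$ with values in $[0,\fM(\sigma_*)]$. Then $\|\ub^{\rm in}\|_{L^2}\to0$ as $\sigma_*\to\infty$. In the rest of the proof, $\ub$ is any weak solution starting from $\ub^{\rm in}+\ub^{\rm out}$.

\subsection{Weak solutions ahead of the pulse}\label{s:stab}

Fix $\bar t\in[0,T_\infty)$. Let $\bar\tau,\bar\lambda$ be the values of $\tau_*,\lambda_*$ at $\varsigma(\bar t)$, and put
\[
\bar t_+=\bar t+3\bar\tau<T_\infty,\qquad\cW=[\,\Xi<1,\ t\ge0,\ \bar t-\bar\tau<t\le\bar t_+\,].
\]
On $\cW$ both $\sigma$ and $\varsigma(t)$ are within $C\bar\lambda/\eta_*=o(1)$ of $\varsigma(\bar t)$, and $\tau,\lambda$ are comparable with $\bar\tau,\bar\lambda$. We call $(\bar\lambda,\bar\lambda^2/\bar\tau)$ the \emph{trap units}. In these units $\bar\tau=1$, and $\cW$ has diameter $O(\sqrt K)$.

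\begin{proposition}\label{stab}
Suppose that $\int w(t)\le2\fM(\varsigma(t))$ for $t\le\bar t_+$, and that $w=0$ on $[\Xi>3\rho]$ for $t\le\bar t$. Then, in trap units,
\[
\sup_t\|\ub\|_{L^1(\cW_t)}\le K^C,\qquad\|\ub-\uh\|_{L^s(\cW)}+\|\nabla(\ub-\uh)\|_{L^2(\cW)}\le K^{C-M/4}.
\]
\end{proposition}

\begin{proof}
We zoom in on a fixed point $x_0=\Gamma(\sigma_0)$, where $|\sigma_0-\varsigma(\bar t)|\le1$, $\tau_0:=T(\sigma_0)>0$ and $\eta(0,\sigma_0)\le3\eta_*$. All balls are centred at $x_0$, and all times are restricted to $[0,\min(\tau_0,\bar t_+)]$. Let $\tau_l=64^{-l}\tau_0$ and $t_l=\tau_0-\tau_l$, and let $\lambda_l,\eta_l$ be the values of $\lambda,\eta$ at $(t_l,\sigma_0)$. We consider the levels $l\ge0$ with $\eta_l\le3\eta_*$, and set
\[
R_l=\eta_l^{-\varepsilon/2},\qquad r_l=R_l\lambda_l,\qquad\cA_l=R_l^{1/2}\lambda_l^2/\tau_l .
\]
Since $\frac13<b<\frac12$, $\varepsilon<a$ and $\lambda_l\le\eta_l^\nu$, and by \eqref{alpha},
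\[
\eta_{l+1}\ge8\eta_l,\qquad\tfrac1{16}r_l\le r_{l+1}\le\tfrac14r_l,\qquad\cA_{l+1}\ge\cA_l\ge r_l^{5/2},\qquad\sigma_0^{-1}\le r_l\le\eta_l^{\nu/2}.
\]
In units $(r_l,\cA_l)$ the interval $[t_l,\tau_0]$ has length $R_l^{-3/2}=o(1)$. We shall prove that in these units
\begin{equation}\label{ind}
\sup_{t\ge t_l}\int_{B_1}|\ub'|\le1,\qquad\int_{B_1}\cH\Big|_{t=t_l}\le\eta_l^M .
\end{equation}

\emph{Step 1. The invader is negligible.} Suppose that $w(t)\not\equiv0$ on $B_r$, where $r\ge1/\sigma_0$. Then $\varsigma(t)\ge1/(2r)$. This is clear if $\varsigma(t)\ge\sigma_0/2$. Otherwise $t\le\bar t$, and by \eqref{sep} the support of $w(t)$ is at distance at least $c\,\varsigma(t)^{-\nu}$ from $x_0$. Consequently $\int_{B_r}w(t)$ and $\sup_{B_r}w(0)$ are at most $2\fM(\max(\sigma_*,1/(2r)))$, which is smaller than any fixed power of $r/\sigma_*$. We only use units $(r,\cA)$ with $\cA\ge r^{5/2}$, in which $\mu\le2r^{-1/2}$. So the hypotheses on $w$ in Lemmas \ref{cacc} and \ref{short} always hold, $w\log_+w=0$ at $t=0$, and at level $l$ we may take $\fm=\eta_l^{2M}$.

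\emph{Step 2. The level $l=0$.} The second inequality in \eqref{ind} holds because $\ub'(0)=\uh'(0)$ on $B_{r_0}$. For the first, we claim that for $r_0\le r\le1$
\begin{equation}\label{avg}
\Big(r^{-d}\int_{B_r}|\ub'(0)|^2\Big)^{1/2}\le C\frac{\lambda_0^2}{\tau_0}+C\min(r^3,\sigma_*^{-6\nu})=o(1)\,\cA(r),\qquad\cA(r):=\max(\cA_0,r^{5/2}).
\end{equation}
If $r\le\sigma_0^{-2\nu}$, then by \eqref{sep} the ball meets only cross-sections with $|\sigma-\sigma_0|\le Cr$, and \eqref{init} gives the bound $C\ell(\sigma_0)^{2+\gamma}r^{-\gamma}\le C\lambda_0^2/\tau_0$. If $r>\sigma_0^{-2\nu}$, then by \eqref{sep} each cross-section which meets the ball has radius $\sigma^{-2\nu}\le2r$. It therefore lies in $B_{5r}$, and the root mean square over it is at most $C\sigma^{-6\nu}$. This proves \eqref{avg}.

The total mass is bounded by \eqref{mass}, and $T_\infty\to0$ as $\sigma_*\to\infty$. So Lemma \ref{short}, applied in $B_1$ with a fixed density unit, shows that the mass of $\ub'$ in $B_{1/4}$ stays $o(1)$. Hence, for the largest radius $r=4^jr_0\le\frac14$, we have $\sup_t\int_{B_1}|\ub'|\le1$ in units $(r,\cA(r))$. In such units the time interval has length at most $\max(R_0^{-3/2},T_\infty)=o(1)$, and $\cA(r)\le32\cA(r/4)$. By Lemma \ref{short} and \eqref{avg}, the same bound passes from $r$ to $r/4$. We arrive at $r_0$, where $\cA(r_0)=\cA_0$.

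\emph{Step 3. From $l$ to $l+1$.} Assume \eqref{ind} and write $R=R_l$. On $B_{r_l}$ we have $|T(\sigma)-\tau_0|\le CR\eta_l\tau_l=o(\tau_l)$. Hence on $[t_l,t_{l+1}]\times B_{r_l}$ the quantities $\tau,\lambda,\eta$ are comparable with $\tau_l,\lambda_l,\eta_l$, and $|y|\le CR$. So this cylinder lies in $\mathcal G$. On it, in units $(r_l,\cA_l)$, the $\hat u_i$ are mutually comparable, and
\[
R^{-1}\le\hat u_i\le CR^{-1/2},\qquad\mu+|\nabla\uh|+|\nabla^2\uh|\le R^2,\qquad|\cN_i(\uh)/\hat u_i|\le R^3\eta_l^M .
\]
Hardy's inequality in the cross-sections gives $\int\varphi^2/|z|^2\le16(n-2)^{-2}\int|\nabla\varphi|^2$. By \eqref{hardy}, hypothesis (b) of Lemma \ref{cacc} therefore holds when $d$ is large.

Let $J=\lceil2M/\varepsilon\rceil+1$. Take cutoffs $\zeta_1,\dots,\zeta_J$ in $B_1$, independent of time and equal to $1$ on $B_{1/2}$, each equal to $1$ on the support of the next. Lemma \ref{cacc} applies to each of them with $D=CJ\log R$. The interval has length at most $R^{-3/2}$, so the corresponding bounds $\mathcal R_j$ satisfy
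\[
\mathcal R_1\le1,\qquad\mathcal R_{j+1}\le C\eta_l^M+D^CR^{-3/2}\mathcal R_j\le C\eta_l^M+R^{-1}\mathcal R_j .
\]
Thus $\mathcal R_J\le C\eta_l^M$, with $C$ independent of $M$. Passing to the next units multiplies integrals of $\cH$ and $|\ub'|$ by at most $16^d$. If $8^M\ge16^dC$, we obtain the second inequality in \eqref{ind} at level $l+1$. Next, \eqref{ind} and $\hat u_i=o(1)$ imply that the integrals of $|\ub'|$ and $\sum\iota_iu_i\log_+u_i$ over $B_1$ are $o(1)$ at time $t_l$. Lemma \ref{short}, used on all of $[t_l,\tau_0]$, gives the first inequality at level $l+1$.

\emph{Step 4. Conclusion.} Step 3 also gives $\|\vb\|_{L^s}+\|\nabla\vb\|_{L^2}\le\eta_l^{M/2-1}$ on $[t_l,t_{l+1}]\times B_{1/2}$, in units $(r_l,\cA_l)$. Let $\sigma_0$ run through a grid of step $\bar\lambda$. Since $\eta<e\eta_*$ on $\cW$, this set is covered by at most $K^C$ such cylinders, with $\eta_l$ comparable with $\eta_*$. Their units differ from the trap units by factors at most $K^C$, and the proposition follows.
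\end{proof}

\subsection{Improvement of the approximation}\label{s:impr}

Proposition \ref{stab} leaves an error which is small but fixed, and any leak of the invader would defeat extinction. We now show that the error can be reduced as far as the local mass of the invader permits.

We work in trap units, on the strip formed by the times of $\cW$. Let $\|\cdot\|_{(k)}$ be the parabolic H\"older norm of order $k$. Using a cutoff in $y$ and $\theta$, extend $\uh$ from $\cW$ to the strip so that $\hat u_i\ge c$ for $i\le3$ and $\|\uh\|_{(5/2)}\le C$. A comparison function $\ut$ is \emph{admissible} if $\|\ut-\uh\|_{(5/2)}\le K^{-2}$. It is an \emph{$\epsilon$-approximation} on a relatively open set $G\subset\cW$ if $\ut'=\ub'$ on $G\cap[t=0]$ and
\[
\|\ub-\ut\|_{L^s(G)}+\|\nabla(\ub-\ut)\|_{L^2(G)}+\|\cN(\ut)\|_{(1/2),G}\le\epsilon .
\]
Under the hypotheses of Proposition \ref{stab}, which we assume here, $\uh$ is an $\epsilon_0$-approximation on $\cW$ with $\epsilon_0=K^{-M/5}$. Put $\beta=1/(2d+2)$, so that $\|\cdot\|_{L^2}\le\|\cdot\|_{L^1}^\beta\|\cdot\|_{L^s}^{1-\beta}$. For any $\epsilon$-approximation on $G$, the difference $q_4=p_4-\tilde u_1$ then satisfies
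\begin{equation}\label{flux}
\iint_Gw\big(|q_4|+|\nabla q_4|\big)\le K^C\min\big(\epsilon^2,\fm^\beta\epsilon^{2-\beta}\big)\qquad\text{if }\sup_t\int_{G_t}w\le\fm .
\end{equation}

We need two classical facts about linear systems $\partial_t\mathbf h=\mathsf B\Delta\mathbf h+\text{lower order terms}+F$ on a strip, see \cite{So} and \cite[Chapter VII]{LSU}. Let the coefficients be smooth and bounded in $\|\cdot\|_{(1/2)}$, and let the spectrum of $\mathsf B$ stay in a compact subset of $(0,\infty)$. First, for $1<k<\infty$ the Cauchy problem with zero datum has a unique solution in $W^{2,1}_k$, of norm at most $C\|F\|_{L^k}$. Second, local distributional solutions with smooth $F$ are smooth, and obey the Schauder estimate $\|\mathbf h\|_{(5/2)}\le C\varrho^{-C}(\|\mathbf h\|_{L^1}+\|F\|_{(1/2)})$ at distance $\varrho$ from the parabolic boundary. This remains true up to the initial time where the initial values vanish.

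\begin{lemma}\label{newton}
Let $G'\subset G$ and $\varrho\le1$, and suppose that $G$ contains all points with $0\le t\le\bar t_+$ within distance $\varrho$ of $G'$. Let $\ut$ be an admissible $\epsilon$-approximation on $G$, where $\epsilon\le(\varrho/K)^C$, and suppose that
\[
\sup_t\int_{G_t}w\le\epsilon^{2+\beta/2}.
\]
Then there is an $\epsilon^{1+\beta/7}$-approximation $\ut^+$ on $G'$ with $\|\ut^+-\ut\|_{(5/2)}\le\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Let $D=K/\varrho$, $\vb=\ub-\ut$ and $\mathbf q=\tilde A\vb$. Let $\cN'$ be the linearization of $\cN$ at $\ut$. Its principal matrix is $\diag(\ut')A_0$, so the facts above apply to $\cN'$ and to its adjoint. The equations of the residents read $\cN'\vb'=-\cN(\ut)+F$, where
\[
F_i=\dv(v_i\nabla q_i)-\omega v_iq_i+\delta_{i1}\big(\Delta(\tilde u_1w)-\dv(w\nabla\tilde u_1)-\omega\tilde u_1w\big).
\]
Define $k\in(1,\frac43)$ by $1/k=1/2+1/s$. Then $F=F^0+\dv F^1+\Delta F^2$ with $\|F^j\|_{L^k(G)}\le D^C\epsilon^{3/2}$, since $\|w\|_{L^{4/3}}^2\le\|w\|_{L^1}\|w\|_{L^2}$. Extend the $F^j$ by zero outside $G$. By duality with the $W^{2,1}_{k'}$ estimate for the adjoint, the equation $\cN'\mathbf g=F$ has a solution on the strip with zero initial datum and $\|\mathbf g\|_{L^k}\le D^C\epsilon^{3/2}$.

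The difference $\mathbf h=\vb'-\mathbf g$ solves $\cN'\mathbf h=-\cN(\ut)$ in $G$ and vanishes on $G\cap[t=0]$. So it is smooth, with $\|\mathbf h\|_{(5/2)}\le D^C\epsilon$ within distance $\varrho/2$ of $G'$. Let $\ut^+=\ut+\phi\,(\mathbf h,0)$, where $\phi$ is a cutoff supported there and equal to $1$ on the $\varrho/4$-neighbourhood $G''$ of $G'$. On $G''$ the residual $\cN(\ut^+)$ is quadratic in $\mathbf h$, and its norm is at most $D^C\epsilon^2$. Also $\ub-\ut^+=(\mathbf g,w)$ there, and
\[
\|\mathbf g\|^2_{L^2(G'')}\le\|\mathbf g\|_{L^1(G'')}^{2\beta}\|\vb'-\mathbf h\|_{L^s(G'')}^{2-2\beta}\le D^C\epsilon^{2+\beta}.
\]
Apply Lemma \ref{cacc} to $\ut^+$, with a cutoff between $G'$ and $G''$, with $\fm=\epsilon^{2+\beta/2}$, $L=C$, and a power of $D$ in place of $D$. The $L^1$ bound in (a) comes from Proposition \ref{stab}, (b) is trivial, and the initial term vanishes. We get $\mathcal R\le D^C\epsilon^{2+\beta/3}$, which proves the lemma.
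\end{proof}

Set $\epsilon_{j+1}=\epsilon_j^{1+\beta/7}$. Given $C$, if $M$ is large in terms of $C$ and $d$, then
\begin{equation}\label{fast}
\epsilon_j\le(2^jK)^{-C}\quad(j\ge0),\qquad\sum_j\sqrt{\epsilon_j}\le K^{-2}.
\end{equation}
Hence Lemma \ref{newton} can be iterated with $\varrho=c2^{-j}$, starting from $\uh$, for as long as its hypothesis on $w$ holds. All the functions so obtained are admissible.

\subsection{Confinement and extinction}\label{s:ext}

Consider the following properties of a time $\bar t$:
\begin{align}
&w=0\text{ on }[\Xi>3\rho]\quad\text{and}\quad\int w(t)\le2\fM(\varsigma(t))\quad\text{for }t\le\bar t;\label{P1}\\
&w=0\text{ on }[\Xi>2\rho]\text{ for }\bar t-\bar\tau\le t\le\bar t,\quad\text{and}\quad\int w(\bar t)\le\fM(\varsigma(\bar t)).\label{P2}
\end{align}
Only $t\ge0$ is meant, so they hold for $\bar t=0$. We show that they pass from $\bar t$ to $\bar t_+$.

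Over the times of $\cW$, by \eqref{alpha}, the function $\log\fM(\varsigma(t))$ varies by at most
\begin{equation}\label{var}
C\varsigma^{\alpha/2-1}\bar\lambda/\eta_*=o(\omega_0\bar\lambda^2).
\end{equation}
With \eqref{mass} and \eqref{P2}, this extends the mass bound in \eqref{P1} to $\bar t_+$. So Proposition \ref{stab} and Lemma \ref{newton} are available. We pass to trap units.

\emph{Confinement.} Let $\Xi^+=\Xi+\frac\rho4(t-\bar t)_+$. Where $2\rho\le\Xi^+\le3\rho$ we have $\rho\le\Xi\le3\rho$ and $\tau=1+O(\rho)$. By Lemma \ref{trap}, every admissible $\ut$ satisfies there
\begin{equation}\label{sign}
\partial_t\Xi^+-K\nabla\tilde u_1\cdot\nabla\Xi^+\le0 .
\end{equation}
For real $j\ge0$ let $\xi_j=(\frac94-2^{-j-2})\rho$ and
\[
G^j=\cW\cap\big[\,t>\bar t-2^{-j},\ \xi_j<\Xi^+<(3+2^{-j})\rho\,\big].
\]
Suppose that $j$ is an integer and that the iteration has produced an $\epsilon_j$-approximation $\ut$ on $G^j$. Let $\phi$ increase linearly from $0$ to $1$ on $[\xi_j,\xi_{j+1/3}]$ and be constant on either side. Then $\int_\Omega w\phi(\Xi^+)=0$ for $\bar t-1\le t\le\bar t$, by \eqref{P2}. For later times \eqref{E}, \eqref{sign} and $p_4\ge0$ give
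\[
\frac d{dt}\int_\Omega w\phi(\Xi^+)\le K\mu\int_\Omega w\phi(\Xi^+)+CK2^j\int_{G^j_t}w|\nabla q_4| .
\]
Here $K\mu=o(1)$. By \eqref{flux}, the mass of $w$ in $[\Xi^+\ge\xi_{j+1/3}]$ is at most $(2^jK)^C\epsilon_j^2$ at all times of $\cW$. Repeat the argument between $\xi_{j+1/3}$ and $\xi_{j+2/3}$, now using the second bound in \eqref{flux} on $G^{j+1/3}$. With \eqref{fast}, this gives
\[
\sup_t\int_{[\Xi^+\ge\xi_{j+2/3}]}w\le(2^jK)^C\epsilon_j^{2+\beta}\le\epsilon_j^{2+\beta/2}.
\]
Lemma \ref{newton}, applied to $G^{j+1}\subset G^{j+2/3}$, yields an $\epsilon_{j+1}$-approximation on $G^{j+1}$. Thus the iteration never stops, and $w=0$ on $[\Xi^+\ge\frac94\rho]$. In particular $w=0$ on $[\Xi>3\rho]$ for $t\le\bar t_+$, and on $[\Xi>2\rho]$ for $\bar t+1\le t\le\bar t_+$. Since $\tau_*$ decreases, the assertions on supports in \eqref{P1} and \eqref{P2} hold at $\bar t_+$.

\emph{Mortality.} Let $\fm$ be the mass $3\fM(\varsigma(\bar t))$, expressed in trap units. It bounds $\int w$ at all times of $\cW$, and it tends to zero as $\sigma_*\to\infty$, uniformly in $\bar t$. Starting again from $\uh$, iterate Lemma \ref{newton} on the sets $\cW\cap[\,t>\bar t-2^{-j},\ \Xi<(4+2^{-j})\rho\,]$, and stop at the first $j$ with $\epsilon_j^{2+\beta/2}<\fm$. For $t\ge\bar t$ all these sets contain the support of $w$. Since $(2-\beta)/(2+\beta/2)\ge1-3\beta/4$, \eqref{flux} gives for the last approximation $\ut$
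\[
\int_{\bar t}^{\bar t_+}\!\!\int w|q_4|\le K^C\fm^{1+\beta/4}=o(\fm).
\]
In trap units $\omega=\omega_0\bar\lambda^2$, so $K\omega=o(1)$. By \eqref{alpha}, $\mu/\omega\le2T'/(\omega_0\eta_*\bar\lambda)=o(1)$. As $\tilde u_1\ge c$, it follows that
\[
\frac d{dt}\int w=K\int w(\mu-\omega\tilde u_1-\omega q_4)\le-cK\omega\int w+K\omega\int w|q_4| .
\]
Hence $\int w(\bar t_+)\le e^{-cK\omega}\fm/3$. By \eqref{var}, this is the mass bound in \eqref{P2} at $\bar t_+$.

The times generated by $\bar t\mapsto\bar t_+$ increase to $T_\infty$, because $\tau_*(\varsigma(t))$ is positive and continuous on $[0,T_\infty)$. So $\int w(t)\le2\fM(\varsigma(t))\to0$ as $t\to T_\infty$. By \eqref{mass}, $w(t)\equiv0$ for all $t\ge T_\infty$. In the original time variable this means $t\ge\log(1+T_\infty)$, and $\log(1+T_\infty)<T_0$. Theorem \ref{th2} is proved. \qed

\section*{Appendix}

The notation introduced in each of the following proofs is local to it.

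\begin{proof}[Proof of Proposition \ref{profile}]
\emph{Step 1. Reduction to Burgers equations.} Let $S\in M_3(\R)$ have zero diagonal, let $g>0$, and put $\epsilon=\sqrt{2/n}$, $h=\epsilon g$, $\mathbf 1=(1,1,1)$ and $B(V)=\diag(V)(I+\epsilon S)$. We look for a positive solution $V(\xi)$, $\xi>0$, of
\begin{equation}\label{ode}
Y+\epsilon^2\xi Y_\xi=\xi V_\xi+hV,\qquad Y=B(V)V_\xi .
\end{equation}
Suppose that $\Pi S$ is symmetric for a positive diagonal matrix $\Pi$ with $\Pi_{11}=1$. Then
\begin{equation}\label{def}
A_0=(I+\epsilon S)\Pi^{-1},\qquad\gamma=2h,\qquad\mathbf U(y)=\frac bn\,\Pi V(|y|^2)
\end{equation}
satisfy (i), and $A_0$ is symmetric. With $\xi=1+\epsilon x$ and $V=\mathbf 1+\epsilon v(x)$, equation \eqref{ode} becomes
\begin{equation}\label{burg}
v_i'=q_i,\qquad q_i'=(x-v_i)q_i+g-(Sq)_i+\epsilon\,e_i(x,v,q),
\end{equation}
where $e$ is continuous, also in $S$ and $g$, and is bounded on bounded sets uniformly for small $\epsilon$. The solution will consist of a viscous shock in each of $v_1,v_2$, and a nearly constant $v_3$, each sustained by the others.

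\emph{Step 2. A scalar shock.} The system $\zeta'=Q-1$, $Q'=-\zeta Q$ has the first integral $\zeta^2/2+Q-\log Q$, so its orbits in $Q>0$ are closed. Take the orbit with $\min Q=\delta\ll1$, with $Q$ maximal at $x=0$, and let $2R$ be its period. Then $Q$ is even, $Q(R)=\delta$, and on $(0,R)$ the function $\zeta$ is positive and concave and $Q$ decreases. Moreover $\int_0^RQ=R$, and $v=x+\zeta$ solves $v''=(x-v)v'$ with $v'=Q$. We claim that as $\delta\to0$
\begin{equation}\label{toda}
\log\frac1\delta\sim\frac{R^2}2,\qquad Q\le R^2,\qquad Q(x)\le e^{-\sqrt R/4}\quad(R^{-1/2}\le|x|\le R).
\end{equation}
Indeed, let $Z=\max\zeta=\zeta(x_1)$, so that $Q(x_1)=1$. The first integral gives $Z^2/2\sim\log\frac1\delta\sim Q(0)$. By concavity $Zx_1/2\le\int_0^{x_1}\zeta=\log Q(0)$, so $x_1=O(Z^{-1}\log Z)$. From $\zeta'\ge-1$ we get $R\ge x_1+Z$, and $Q(x_1+t)\le e^{-Zt/2}$ for $0\le t\le Z$. Hence $\zeta'=-1+o(1)$ on $[1,R]$ and $R\sim Z$, which proves \eqref{toda}.

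Extend $Q$ by zero outside $[-R,R]$, and put $X=R^2$. For $\mathbf s=(s_1,\dots,s_5)$ in a fixed closed ball in $(0,\infty)^5$, specified in Step 5, set
\begin{gather*}
g=\delta s_1,\qquad S_{31}=\frac{\delta s_2}{2R},\qquad S_{12}=\frac{\delta s_3}{2R},\qquad S_{23}=-2Rs_4,\qquad S_{21}=\delta s_5,\\
S_{13}=1,\qquad S_{32}=-\frac\delta{2R}\,\frac{s_2s_3s_4}{s_5}.
\end{gather*}
Since $S_{12}S_{23}S_{31}=S_{21}S_{32}S_{13}$, we can take $\Pi=\diag(1,S_{12}/S_{21},S_{13}/S_{31})$. We choose $\delta$ small, and then $\epsilon$ small in terms of $\delta$. Below, $C$ is an absolute constant.

\emph{Step 3. The regions $|x|\ge X$.} Suppose that values $v(\pm X)=O(R)$ are given. We claim that there are $q^\pm$ with $|q^\pm|\le\delta$, depending continuously on these values and on $\mathbf s$, such that the solutions of \eqref{ode} with $q(\pm X)=q^\pm$ extend to $\xi=\infty$ and $\xi=0$, respectively, with the bounds \eqref{tail} below.

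For $\xi\le1-\epsilon X$ put $z=\xi$ and $W=V$. For $\xi\ge1+\epsilon X$ put $z=\xi^{-1-h}$ and $V=\xi^{-h}W(z)$, and redefine $Y=(1+h)B(W)W'$. In the second case \eqref{ode} turns into
\[
\big(1-\epsilon^2(1+2h)\big)\Phi-\epsilon^2(1+h)z\Phi'=B(W)^{-1}Y,\qquad\Phi=hB(W)W+zY .
\]
So in both cases, with $j=1$ and $j=2$ respectively, we obtain a system
\[
W'=\mathsf C(W)Y,\qquad\epsilon^2z^jY'=-\big(1-z+E(z,W)\big)Y+hF(W)\qquad(0<z\le z_*).
\]
Here $1-z_*\ge\epsilon X/2$, and $W(z_*)=\mathbf 1+O(\epsilon R)$ is given. The functions $\mathsf C,E,F$ are bounded and Lipschitz in $W$ near $\mathbf 1$, with absolute constants, and $|E|\le C(|W-\mathbf 1|+\epsilon R)$.

Let $W'$ be continuous with $|W'|\le c_1$, a small absolute constant. Then $|W-\mathbf 1|\le2c_1(1-z)$, so $|E|\le(1-z)/2$. Since $\int_0z^{-j}dz=\infty$, the equation $\epsilon^2z^jY'=-(1-z+E)Y+\phi$ with bounded $\phi$ has exactly one bounded solution, and $\sup|Y|\le2\sup(|\phi|/(1-z))$. For $\phi=hF(W)$ this gives $|Y|\le Cg/X$. Two choices of $W'$ produce functions $W$ differing by at most $(1-z)\sup|W_1'-W_2'|$. By the same estimate, the map $W'\mapsto\mathsf C(W)Y$ has Lipschitz constant $Cg/X$. Its fixed point satisfies
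\begin{equation}\label{tail}
|W-\mathbf 1|\le\tfrac12,\qquad|W'|\le Cg/X ,
\end{equation}
and the claim follows.

\emph{Step 4. A map on $[-X,X]$.} Let $c_1^\circ=c_3^\circ=0$, $c_2^\circ=R-1$, and $\bar q=(Q(x),Q(x-c_2^\circ),0)$. The \emph{sonic points} are $\pm R$ for the first component, $-1$ and $2R-1$ for the second, and $0$ for the third. Let $\mathcal K$ be the set of functions $q$ on $[-X,X]$ with $|q-\bar q|\le\sqrt\delta$ whose components are continuous except for jumps at their sonic points. Given $\mathbf s$ and $q\in\mathcal K$, put $v_i=c_i^\circ+\int_{c_i^\circ}^xq_i$, and define $\bar v_i$ from $\bar q_i$ in the same way. We may assume $\epsilon|e(x,v,q)|\le\delta^2$. We define $\tilde q_3$, and then $\tilde q_1$ and $\tilde q_2$, using the sources
\begin{align*}
\phi_3&=g-S_{31}q_1-S_{32}q_2+\epsilon e_3,\\
\phi_1&=g-S_{12}q_2-S_{13}\tilde q_3+\epsilon e_1,\qquad\phi_2=g-S_{21}q_1-S_{23}\tilde q_3+\epsilon e_2 .
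\end{align*}
From $\pm X$ to the nearest sonic point, $\tilde q_i$ solves $\tilde q_i'=(x-v_i)\tilde q_i+\phi_i$ with $\tilde q_i(\pm X)=q_i^\pm$. For $i=1,2$ and $|x-c_i^\circ|<R$, we let $\tilde q_i=\tilde v_i'$, where
\[
\tilde v_i''=(x-\tilde v_i)\tilde v_i'+\phi_i,\qquad\tilde v_i(c_i^\circ)=c_i^\circ,\quad\tilde v_i'(c_i^\circ)=Q(0).
\]

For $x>0$,
\[
\tilde q_3(x)=-\int_x^X(1+o(1))e^{(x^2-t^2)/2}\phi_3(t)\,dt+O\big(\delta e^{(x^2-X^2)/2}\big),
\]
and similarly for $x<0$. Here $\phi_3=g+O(\delta/R)(\bar q_1+\bar q_2)+O(\delta^{3/2})$. By \eqref{toda}, $\tilde q_3=O(\delta)$ everywhere, and
\begin{equation}\label{q3}
\tilde q_3(x)=(1+o(1))\,\delta s_1\,r(x),\qquad r(x)=-\operatorname{sgn}(x)\,e^{x^2/2}\int_{|x|}^\infty e^{-t^2/2}dt,
\end{equation}
uniformly for $|x|\le3R$ at distance at least $2R^{-1/2}$ from $0$ and $R-1$. Note that $r(x)\sim-1/x$ at infinity. It follows that all $\phi_i$ are $O(R^2\delta)$. On the outer intervals we integrate in the stable direction, so $\tilde q_1$ and $\tilde q_2$ are $O(R^2\delta)$ there.

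On the inner intervals, $\psi=\tilde v_i-\bar v_i$ solves $\psi''=(x-\bar v_i-\psi)\psi'-\bar q_i\psi+\phi_i$. For $x>c_i^\circ$ we have $x-\bar v_i\le0$ and $\bar q_i'\le0$. So $\mathsf E=\psi'^2+(1+\bar q_i)\psi^2$ obeys $\mathsf E'\le4\mathsf E+\phi_i^2$ as long as $|\psi|\le1$. The side $x<c_i^\circ$ is symmetric. Hence $|\psi|+|\psi'|\le CR^2e^{2R}\delta=o(\sqrt\delta)$. Thus $(\mathbf s,q)\mapsto\tilde q$ maps into $\mathcal K$. This map is continuous in the supremum norm, and compact by the Arzel\`a--Ascoli theorem.

\emph{Step 5. Removing the jumps.} Let $x_*$ be a sonic point of the $i$th component. Let $[x_-,x_+]$ be $[-X,X]$ if $i=3$, and otherwise whichever of $[-X,c_i^\circ]$, $[c_i^\circ,X]$ contains $x_*$. Put $\varpi(x)=\exp(-\int_{x_*}^x(t-v_i)\,dt)$, with $\tilde v_i$ in place of $v_i$ on the inner interval. Then $(\varpi\tilde q_i)'=\varpi\phi_i$ off $x_*$, so
\[
\tilde q_i(x_*-)-\tilde q_i(x_*+)=(\varpi\tilde q_i)(x_-)-(\varpi\tilde q_i)(x_+)+\int_{x_-}^{x_+}\varpi\phi_i .
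\]
At $\pm X$ we have $\varpi\tilde q_i=o(\delta)$. At $c_i^\circ$, for $i=1,2$, we have $\varpi\tilde q_i=(1+o(1))\delta$, because for the unperturbed shock this product is constant. By \eqref{toda}, $\varpi=(1+o(1))e^{-(x-x_*)^2/2}$ for $|x-x_*|\le\sqrt R$, and $\varpi\le e^{-R/3}$ on the rest of $[x_-,x_+]$. Also, $Q/(2R)$ tends to the Dirac mass at $0$. Using \eqref{q3}, we find the following jumps:
\[
\begin{array}{lll}
\tilde q_1\text{ at }-R:&&\delta\,\big(\sqrt{2\pi}\,s_1-1+o(1)\big),\\[2pt]
\tilde q_3\text{ at }0:&&\delta\,\big(\sqrt{2\pi}\,s_1-s_2+o(1)\big),\\[2pt]
\tilde q_1\text{ at }R:&&\delta\,\big(1+\sqrt{2\pi}\,s_1-e^{-1/2}s_3+o(1)\big),\\[2pt]
\tilde q_2\text{ at }2R-1:&&\delta\,\big(1+\sqrt{2\pi}\,s_1(1-s_4)+o(1)\big),\\[2pt]
\tilde q_2\text{ at }-1:&&2R\delta\,\big(c_*s_1s_4-e^{-1/2}s_5+o(1)\big).
\end{array}
\]
Here $c_*=\int e^{-(x+1)^2/2}r(x)\,dx$ is positive, since $r$ is odd and positive for $x<0$. Write the five brackets as $\mathcal J(\mathbf s,q)=\mathcal J^0(\mathbf s)+o(1)$. The error is uniform in $\mathbf s$ and $q$. The map $\mathcal J^0$ is triangular, and has the nondegenerate zero
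\[
\mathbf s^*=\big(1/\sqrt{2\pi},\ 1,\ 2\sqrt e,\ 2,\ 2c_*\sqrt{e/(2\pi)}\,\big)\in(0,\infty)^5 .
\]
Let $\mathbf s$ range over a sufficiently small closed ball about $\mathbf s^*$. For small $\delta$ the map
\[
(\mathbf s,q)\mapsto\big(\mathbf s-D\mathcal J^0(\mathbf s^*)^{-1}\mathcal J(\mathbf s,q),\ \tilde q\big)
\]
sends the product of this ball and $\mathcal K$ into itself. By Schauder's theorem it has a fixed point. There the jumps vanish, $\tilde q=q$ and $\tilde v_i=v_i$. So $(v,q)$ solves \eqref{burg} on $[-X,X]$, and Step 3 extends it to a positive solution of \eqref{ode} on $(0,\infty)$.

\emph{Step 6. Properties of the profile.} Define $A_0,\gamma,\mathbf U$ by \eqref{def}. Since $\delta$ does not depend on $n$, (ii) holds. The first two assertions of (iii) follow from \eqref{tail} and from $|q|\le2R^2$. Near the origin $\mathbf U$ is Lipschitz and solves (i) weakly. Schauder estimates for the scalar equations satisfied by the $P_i$ show that it is smooth. Differentiating \eqref{ode} gives $\mathbf U\in\mathcal S^3$. Finally, (i) at $y=0$ reads $A_0\Delta\mathbf U(0)=a\mathbf 1$, so $\Delta U_1(0)>0$ for large $n$ by (ii).
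\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
Let $\mathcal X$ be the Hilbert space with the norm $\|\psi\|^2=\int\jy^{-k}A_0\psi\cdot\bar\psi$. Take $k$ so large that the coefficients of $F$ lie in $\mathcal X$ and $z_0:=b(n-k)/2<c$. By Proposition \ref{profile}(iii), $U_i$ is comparable with $\jy^{-\gamma}$, and $|\nabla\mathbf P|=O(\jy^{-1-\gamma})$. Integration by parts gives, for $\mathcal L_0=\mathcal L-C_k\jy^{-2}$ with $C_k$ large,
\[
\operatorname{Re}\langle\mathcal L_0\psi,\psi\rangle\le z_0\|\psi\|^2-C_k^{-1}\int\jy^{-k-\gamma}|\nabla\psi|^2\qquad(\psi\in C_c^\infty).
\]
Let $\operatorname{Re}z>z_0$ and $f\in\mathcal X$. Solving Dirichlet problems on expanding balls, we obtain a solution $\psi=\mathsf R_0(z)f\in\mathcal X\cap H^1_{\rm loc}$ of $(z-\mathcal L_0)\psi=f$ with $\|\psi\|\le\|f\|/(\operatorname{Re}z-z_0)$. It is unique: the same computation with a cutoff at radius $r$ only adds an error $O(\int_{|y|>r}\jy^{-k}|\psi|^2)$. Hence $\mathsf R_0$ satisfies the resolvent identity and is holomorphic.

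The operator $C_k\jy^{-2}\mathsf R_0(z)$ is compact on $\mathcal X$, and has small norm for large real $z$. By the analytic Fredholm theorem,
\[
\mathsf R(z)=\mathsf R_0(z)\big(1-C_k\jy^{-2}\mathsf R_0(z)\big)^{-1}
\]
is meromorphic in $\operatorname{Re}z>z_0$, and $(z-\mathcal L)\mathsf R(z)=1$. For $F=\theta^lf/l!$ take the real part of
\[
\psi=\operatorname*{Res}_{z=0}\ z^{-l-1}e^{z\theta}\,\mathsf R\big(c+(1-b)z\big)f .
\]
This is a polynomial in $\theta$ which solves the equation. Its coefficients lie in $\mathcal X$ and satisfy a triangular elliptic system. Interior estimates on balls whose radius is a negative power of $\jy$ show that they belong to $\mathcal S^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{curve}]
Let $k=\lfloor(d-1)/2\rfloor$, so that $(k-1)\nu>1$. By the Borel--Cantelli lemma there are $\alpha_2,\dots,\alpha_k$ with $\max_l\dist(j\alpha_l,\mathbb Z)\ge cj^{-\nu}$ for all integers $j\ge1$. Including $\alpha_1=1$ extends this bound to all real $j\ge\frac12$. Consider the curve
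\[
\xi\mapsto\frac1{2\sqrt d}\Big(e^{2\pi i\alpha_1\xi},\dots,e^{2\pi i\alpha_k\xi},\frac1{\log\xi}\Big)\in\mathbb C^k\times\R\subset\R^d\qquad(\xi\ge3).
\]
The distance between the points with parameters $\xi<\xi'$ is at least $c(\xi'-\xi)$ if $\xi'-\xi\le\frac12$, at least $c\,\xi^{-\nu}$ if $\frac12\le\xi'-\xi\le\xi$, and at least $c/\log^2\xi$ if $\xi'\ge2\xi$. The speed is bounded away from zero and all derivatives are bounded, so it remains to parametrize by arclength.
\end{proof}

\end{document}
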